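\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amssymb,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\poly}{\mathrm{poly}}
\tikzset{mountain/.style={thick}, valley/.style={thick,densely dashed}}

\title{Rigid origami is Turing complete and $\ER$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \textit{rigid origami} the faces of a crease pattern are stiff plates and the creases are hinges. Hull and Zakharevich showed that flat origami is Turing complete and left open whether rigid origami is. We prove that it is. The rigid motions of a doubly periodic crease pattern, with no labels on its creases, can simulate any set of Wang tiles, and hence any one-dimensional cellular automaton. It is therefore undecidable whether such a pattern can move at all. We also determine the complexity of rigid foldability for finite crease patterns, which was known to be NP-hard. It is complete for the existential theory of the reals. This holds on an uncut square, whether the creases are optional, mandatory, or prescribed as mountains and valleys.
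\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Folded structures in engineering are usually made of panels that cannot bend. Their mathematical model is \textit{rigid origami}, and its basic question is \textit{rigid foldability}: can a flat sheet with a given crease pattern start to move while all of its faces stay rigid? For a single vertex there is a simple criterion \cite{vertices}. For general patterns, Akitaya, Demaine, Horiyama, Hull, Ku and Tachi \cite{rigid} proved that the question is weakly NP-hard if every crease has to fold, and strongly NP-hard if creases may stay flat. They placed it in NP for patterns of flat-foldable degree-4 vertices, and remarked that the general problem may not be in NP.

More is known about \textit{flat origami}, where only the final stack of layers matters. Flat-foldability is NP-hard \cite{BH,box}, and it is undecidable for self-similar patterns \cite{Eppstein}. Hull and Zakharevich \cite{HZ} built a tessellation with optional creases that simulates the universal cellular automaton Rule 110 \cite{Cook}, and Assis \cite{Assis} designed a computer from flat-folded NAND gates. Neither construction folds rigidly, and both papers raise the question of a rigid one. Hull and Zakharevich consider it likely that rigid origami is Turing complete, and note that they know of no proof.

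Our first theorem gives one. A \textit{subshift of finite type} is the set of all colorings of $\Z^2$ by a finite alphabet $\Sigma$ that avoid a finite list of finite patterns. The tilings by a set of Wang tiles are an example.

\begin{theorem}\label{thm:turing}
Given a subshift of finite type $\mathcal X\subseteq\Sigma^{\Z^2}$, one can compute a doubly periodic crease pattern with rational coordinates, and a periodic family of creases $e(p,\sigma)$ in it, for $p\in\Z^2$ and $\sigma\in\Sigma$, with the following properties.
\begin{enumerate}
\item[(a)] At each non-flat moment of each rigid motion, for every $p$ there is exactly one symbol $\xi(p)$ such that $e(p,\xi(p))$ is folded, and $\xi\in\mathcal X$.
\item[(b)] Every $\xi\in\mathcal X$ arises in this way from a rigid motion of the whole plane without self-intersection.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:turing}
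Every one-dimensional cellular automaton is simulated by the rigid motions of a doubly periodic crease pattern. Rigid foldability of doubly periodic crease patterns is undecidable. There is such a pattern which folds rigidly, but whose set of folded creases is never computable, and so never doubly periodic, once it has left the flat state.
\end{corollary}

Our second theorem settles the finite problem. The class $\ER$ consists of the problems that reduce in polynomial time to deciding whether a system of integer polynomial equations and inequalities has a real solution. It lies between NP and PSPACE; see \cite{Matousek}.

\begin{theorem}\label{thm:ER}
Rigid foldability of a finite rational crease pattern on a square is $\ER$-complete in each of three versions: with optional creases, using all creases, and with a prescribed mountain-valley assignment. In fact, given a pattern of maximum degree six and a mountain-valley assignment, it is $\ER$-hard to distinguish the following cases:
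\begin{enumerate}
\item[(a)] some rigid motion folds every crease in its assigned direction;
\item[(b)] the pattern has no rigid motion at all.
\end{enumerate}
\end{theorem}

So, unless $\mathrm{NP}=\ER$, rigid foldability has no short, efficiently checkable certificates. Comparable theorems are known for linkages \cite{Schaefer,crossings}, whose bars can be placed where they are needed. An uncut sheet offers much less freedom. A folded crease cannot simply end, and two folded creases cannot simply cross. Our proof of Theorem~\ref{thm:ER} therefore gives the variables no wires of their own. A triangular lattice mixes all of them together, and gadgets along its edge recover any desired quadratic function from the mixture.

Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:logic} builds the gadgets for Theorem~\ref{thm:turing}, and Section~\ref{sec:automata} assembles them. Sections~\ref{sec:arith} and~\ref{sec:ineq} do the same for Theorem~\ref{thm:ER}. The two constructions can be read independently.

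\section{Conventions and preliminaries}\label{sec:prelim}

\subsection{Background}

The sheet is a square or the whole plane. A \textit{crease pattern} is a locally finite straight-line plane graph on it, and ``vertex'' will mean interior vertex. Each crease has a fold angle $\rho\in(-\pi,\pi)$. It is a \textit{valley} if $\rho>0$, a \textit{mountain} if $\rho<0$, and \textit{active} if $\rho\neq0$. Its \textit{fold vector} at an endpoint is $\tan(\rho/2)$ times the unit vector pointing from that endpoint along the crease.

We write rotations as quaternions, as in \cite{WY}. Identify $\R^2$ with the span of $\mathbf i$ and $\mathbf j$, so that $vw=-\langle v,w\rangle+(v\times w)\mathbf k$, where $v\times w=\det(v,w)$. A crease with fold vector $v$ turns the paper by the rotation with quaternion $1+v$.

\begin{definition}
A \emph{state} is a choice of fold angles such that at each vertex the fold vectors $v_1,\dots,v_d$, in counterclockwise order, satisfy
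\begin{equation}\label{eq:closure}
(1+v_1)(1+v_2)\cdots(1+v_d)\in\R_{>0}.
\end{equation}
A \emph{motion} is a nonconstant path of states that starts at the flat state and along which each fold angle is continuous.
\end{definition}

This is the standard model \cite{bH,rigid}. Since the sheet is simply connected, the faces fit together in $\R^3$ exactly when each product in \eqref{eq:closure} is real. Along a path from the flat state the product never vanishes, so it stays positive.

A pattern is \textit{rigidly foldable} (with optional creases) if it has a motion without self-intersection. The motion \textit{uses all creases} if every fold angle is strictly monotone. Self-intersection is easy to rule out. If the rotation $R$ of every face satisfies $\|R-I\|\le\frac12$, then the folding map differs from the inclusion by a $\frac12$-Lipschitz map, so it is injective. For a finite pattern this covers all states near the flat one.

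\subsection{Fundamental results}

The next two lemmas are elementary. Versions of the first appear in \cite{vertices,rigid}.

\begin{lemma}\label{lem:few}
In a state, no vertex has exactly one or three active creases. If it has exactly two, they form a straight line. If it has exactly four, they neither form two straight lines nor lie in an open half-plane.
\end{lemma}

\begin{proof}
The cases of one and two creases are immediate. With three, $(1+v_1)(1+v_2)$ is a real multiple of $1-v_3$, so $v_1\times v_2=0$. By symmetry three distinct rays would lie on one line.

Two straight lines with directions $u,v$ would give $(1+au)(1+bv)=\lambda(1+dv)(1+cu)$ with $\lambda>0$ and $abcd\ne0$. Then $a=\lambda c$, $b=\lambda d$ and $ab=-\lambda cd$, so $\lambda=-1$, a contradiction.

Suppose four active creases lie in an open half-plane. The remaining sector stays planar, so the angle in space between the two outer creases is still the sum of the three small sector angles. Equality in the spherical triangle inequality makes the two inner creases flat.
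\end{proof}

Now multiply all fold vectors by a parameter $\tau$. The $\R^2$-part of the product in \eqref{eq:closure} is odd in $\tau$, and the $\mathbf k$-part is even with no constant term. Dividing them by $\tau$ and $\tau^2$ gives three polynomial equations in the $v_i$ and $\tau^2$, which we call the \textit{scaled equations}. At $\tau=0$ they read
\begin{equation}\label{eq:second}
\sum_i v_i=0,\qquad \sum_{i<j}v_i\times v_j=0.
\end{equation}
That is, the fold vectors are the sides of a closed polygon of signed area zero. This is the known second-order condition \cite{WK,zero}. It is invariant under invertible linear maps of the plane.

\begin{lemma}\label{lem:outputs}
Suppose \eqref{eq:second} holds at a vertex. Choose three consecutive creases, and suppose the middle one has a nonzero fold vector and is parallel to neither of the others. Then the Jacobian of \eqref{eq:second} with respect to these three creases is invertible.
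\end{lemma}

\begin{proof}
Let $v_1,v_2,v_3$ be their fold vectors, and let $(\delta_1,\delta_2,\delta_3)$ be in the kernel, with $\delta_i$ parallel to the $i$th crease. Then $\delta_1+\delta_2+\delta_3=0$, and the variation of the second sum is $(\delta_1-\delta_3)\times v_2=2\delta_1\times v_2$. So $\delta_1=0$, and then $\delta_2=\delta_3=0$.
\end{proof}

\section{Logic gadgets}\label{sec:logic}

We start from a Miura-ori and show that each of its vertices can be replaced in many ways without affecting the motion of the surrounding paper. Drawing several replacements on top of each other then forces the paper to choose one.

\subsection{The Miura-ori}

Our Miura-ori has vertices $S_{k,l}=(\frac{13}{20}k,\frac{27}{50}l)$ for even $l$ and $S_{k,l}=(\frac{13}{20}k+\frac9{50},\frac{27}{50}l)$ for odd $l$, joined as in the square grid. At a vertex $S$ we use coordinates centered at $S$, rotated by $\pi$ if $l$ is odd. Then $S$ has a \textit{front} edge in direction $(1,0)$, a \textit{back} edge in direction $(-1,0)$, and two \textit{side} edges in directions $(1,\pm3)$.

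Going counterclockwise from the front edge of $S_{k,l}$, assign the fold vectors $(-1)^k\tau v_i$, where
\[v_1=(-1,0),\qquad v_2=(1,3),\qquad v_3=(-1,0),\qquad v_4=(1,-3).\]
The two ends of each edge agree on its fold angle. Also $(1+\tau v_1)(1+\tau v_2)=(1-\tau v_4)(1-\tau v_3)$, so we have a state for every $\tau$. Successive creases in a row or column of parallelograms are parallel and have opposite fold angles. Hence only four rotations occur among the faces.

\subsection{Rosettes}

For positive rationals with $\nu<4\mu$, let $Q(\mu,\nu)$ be the kite at $S$ with corners
\[\Bigl(\frac1{\mu+\nu},0\Bigr),\qquad \frac{(1,3)}{5\mu},\qquad\Bigl(-\frac1\nu,0\Bigr),\qquad\frac{(1,-3)}{5\mu}.\]
It is strictly convex, and by the angle bisector theorem the edges at $S$ bisect its angles.

A \textit{rosette} at $S$ consists of a convex quadrilateral, its \textit{rim}, with one \textit{corner} on each edge at $S$, together with four \textit{spokes} joining the corners to a \textit{hub} inside. See Figure~\ref{fig:rosette}.

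\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.55]
\draw[gray!50] (0,0)--(2,0) (0,0)--(.84,2.53) (0,0)--(-3.33,0) (0,0)--(1.2,-3.6);
\draw[mountain] (4,0)--(2,0)--(.01,-.42) (2,0)--(.84,2.53) (-3.33,0)--(1.2,-3.6);
\draw[valley] (1.2,3.6)--(.84,2.53)--(.01,-.42) (-5,0)--(-3.33,0)--(.01,-.42)
 (1.5,-4.5)--(1.2,-3.6)--(.01,-.42) (1.2,-3.6)--(2,0) (.84,2.53)--(-3.33,0);
\node[above right] at (2,0) {$A_1$}; \node[right] at (.9,2.53) {$A_2$};
\node[above left] at (-3.33,0) {$A_3$}; \node[right] at (1.3,-3.6) {$A_4$};
\node[gray,above left] at (0,0) {$S$};
\end{tikzpicture}
\caption{A rosette. Mountains are solid, valleys are dashed, and the grey creases are removed.}
\label{fig:rosette}
\end{figure}

\begin{proposition}\label{prop:rosette}
Let $Q$ be a rational dilate of $Q(\mu,\nu)$ whose corners lie inside the edges at $S$. There are rational rosettes with rim arbitrarily close to $Q$ and hub arbitrarily close to $S$ such that:
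\begin{enumerate}
\item[(a)] no spoke is parallel to the Miura edge through its corner;
\item[(b)] if the Miura creases inside the rim are replaced by the rosette, the motion of the Miura-ori extends over it, with all eight new fold vectors nonzero multiples of $\tau$.
\end{enumerate}
\end{proposition}

The proof repeatedly refactors a quadratic quaternion polynomial. This device comes from linkage design \cite{HSS}; compare polygon recutting \cite{Adler} and Bricard's octahedra of the third type \cite{Bricard}.

\begin{proof}
Let $e_i$ be the line of the $i$th edge at $S$. Let $\ell_0$ be the line through the fourth and first corners of $Q$, and let $w_0\neq0$ be a short rational vector parallel to it. For $i=1,\dots,4$ put
\[A_i=\ell_{i-1}\cap e_i,\qquad \delta_i=v_i-w_{i-1},\qquad w_i=\delta_i^{-1}w_{i-1}\delta_i,\qquad v_i'=\delta_i^{-1}v_i\delta_i,\]
and let $\ell_i$ and $e_i'$ be the lines through $A_i$ parallel to $w_i$ and $v_i'$. Thus $w_i$ and $v_i'$ are the mirror images of $w_{i-1}$ and $v_i$ in the line $\R\delta_i$.

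As $w_0\to0$ we have $\delta_i\to v_i$. Since the $e_i$ bisect the angles of $Q$, the lines $\ell_i$ tend to the sides of $Q$, and $e_i'$ tends to $e_i$. The vector $\delta_i$ is close to $v_i$ but not parallel to it, so the same holds for $v_i'$.

From $v_i'-w_i=\delta_i$ and $\delta_iw_i=w_{i-1}\delta_i$ we obtain
\begin{equation}\label{eq:flip}
(1+\tau v_i)(1+\tau w_i)=(1+\tau w_{i-1})(1+\tau v_i').
\end{equation}
Write $R(\ell,v)$ for the rotation of $\R^3$ about the line $\ell$ with quaternion $1+\tau v$. The four lines involved in \eqref{eq:flip} pass through $A_i$, so $R(e_i,v_i)R(\ell_i,w_i)=R(\ell_{i-1},w_{i-1})R(e_i',v_i')$. The product of the $R(e_i,v_i)$ is the identity, and therefore
\[R(\ell_0,w_0)^{-1}R(\ell_4,w_4)=R(e_1',v_1')R(e_2',v_2')R(e_3',v_3')R(e_4',v_4').\]
The coefficients of the affine map $R(\ell,v)$ are rational functions of $\tau$, bounded at infinity, with poles only where $1+\tau^2|v|^2=0$. We have $|w_4|=|w_0|<|v_i|=|v_i'|$, so the two sides have no pole in common. Both are therefore constant, and equal to their value at $\tau=0$, the identity.

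The left side gives $\ell_4=\ell_0$ and $w_4=w_0$, so the rim $A_1A_2A_3A_4$ closes up. The right side shows that $R(e_1',v_1')R(e_2',v_2')$ fixes both $e_1'\cap e_2'$ and $e_3'\cap e_4'$. For $\tau\ne0$ its axis is not horizontal, because $v_1'\times v_2'\neq0$. So these two points coincide, and we take this point as the hub.

Give the spokes the fold vectors $\tau v_i'$ at the hub, and give $A_iA_{i+1}$ the fold vector $\tau w_i$ at $A_i$. We have just seen that the product at the hub is real, and it is positive by continuity. The fold vectors at $A_i$ are $\tau v_i,\tau w_i,-\tau v_i',-\tau w_{i-1}$ in counterclockwise order, so \eqref{eq:closure} follows from \eqref{eq:flip}. For odd $k$, replace $\tau$ by $-\tau$.
\end{proof}

\subsection{Menus}

We use five types of kite. Each type \textit{claims} certain edges at its vertex.
\begin{center}
\begin{tabular}{r|c|c|c|c|c}
edges claimed & none & front & back & both sides & front and both sides\\\hline
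$(\mu,\nu)$ & $(4,4)$ & $(3,3)$ & $(5,2)$ & $(2,5)$ & $(2,4)$
\end{tabular}
\end{center}
Kites at adjacent vertices overlap along their common edge exactly when both claim it. A horizontal edge is the front edge of one end and the back edge of the other, and $\frac17+\frac12<\frac{13}{20}<\frac16+\frac12$. For a side edge the relevant inequalities are $\frac13+\frac12<\frac9{10}<\frac12+\frac12$. All of these are strict, so the same rule holds for rims close to the kites.

\begin{definition}
A \emph{menu} is a nonempty set of types. Given a menu at each Miura vertex, a \emph{selection} picks one type from each menu so that no edge is claimed by both of its ends.
\end{definition}

Given a doubly periodic family of menus, we form a crease pattern in two steps. First we draw at each vertex one rosette for each type in its menu. Then we keep, of each Miura edge, only the segment between the two extreme corners on it.

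We require general position: each corner lies only on its own rosette and its Miura edge, each hub lies only on its own spokes, and all other vertices are crossings of two straight lines. To achieve this, enlarge the period so that translates of a rosette are disjoint, and add one translation class at a time. Dilate the kite slightly so that its boundary misses all existing vertices. A close enough rim misses them too. A spoke misses the existing vertices off the line $e_i$ because it is close to $e_i$, and those on $e_i$ by Proposition~\ref{prop:rosette}(a). The hub lies on no $e_i$, and no other existing crease passes through $S$. Suitable rational parameters thus exist and can be found by search.

If the hubs are close enough to $S$, then \emph{any two rosettes at $S$ have crossing spokes}. Indeed, one hub $H'$ lies in one of the four convex sectors at the other hub $H$. The spokes at $H'$ have directions close to $(\pm1,0)$ and $(1,\pm3)$, which positively span the plane. So one of them leaves that sector within distance $O(|H-H'|)$ of $H'$, before any spoke ends.

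\begin{proposition}\label{prop:menu}
In any non-flat state of this pattern, exactly one rosette at each Miura vertex has active spokes, and the types of these rosettes form a selection. Every selection arises from a motion without self-intersection.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:few} to each kind of vertex. At a crossing, activity continues straight through and at most one of the two lines is active. No two spokes at a hub are collinear, so all or none of them are active. In the first case we call the rosette active. Because their spokes cross, two rosettes at the same vertex cannot both be active.

A corner of a rosette at $S$ meets a spoke, two rim creases, and up to two Miura creases: an \textit{inner} one pointing towards $S$ and an \textit{outer} one pointing away. All but the outer one lie in an open half-plane. So if anything is active at the corner, the outer crease is active. If moreover the inner crease is inactive or absent, the other four are all active, because no two of them are collinear.

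Consider a maximal active segment of a Miura edge $SS'$. Its end nearer to $S$ is a corner at which no active crease points towards $S$. By the last paragraph this corner belongs to an active rosette at $S$. Likewise the other end belongs to an active rosette at $S'$. These two rosettes do not overlap along $SS'$.

A non-flat state contains such a segment, since an active spoke or rim crease leads to a corner. An active rosette at $S$ produces such a segment on each of the four edges at $S$. The first assertion now follows from the connectedness of the grid.

Conversely, the rims in a selection bound disjoint regions, since they cut non-overlapping corners off each parallelogram. Apply Proposition~\ref{prop:rosette}(b) to all of them, and leave every other crease flat. This gives a state for each $\tau$. Outside the rims the faces have the four rotations of the Miura-ori, and there are finitely many rosettes up to translation. So the rotations of all faces tend to the identity uniformly as $\tau\to0$, and the sheet is embedded for small $\tau$.
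\end{proof}

\section{Folding cellular automata}\label{sec:automata}

It remains to encode a subshift by selections. Passing information by claiming edges is in the spirit of constraint logic \cite{HD}.

\begin{proof}[Proof of Theorem~\ref{thm:turing}]
Take a Boolean variable for each pair $(p,\sigma)$, meaning $\xi(p)=\sigma$. Then $\mathcal X$ is the solution set of a doubly periodic formula in conjunctive normal form. We apply three standard transformations periodically; see \cite{tromino} for an account in the periodic setting. We split clauses until each has at most three literals. We replace each crossing in a periodic drawing of the incidence graph by Lichtenstein's crossover \cite{Lichtenstein}. Finally we replace each variable by a cycle of implications among copies of it. In the resulting formula each variable occurs exactly three times, with both signs, and the incidence graph is a periodic plane graph of maximum degree three. Its solutions restrict to exactly the elements of $\mathcal X$.

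In the Miura grid, take all horizontal edges and the side edges $S_{k,l}S_{k,l+1}$ with $k\equiv l\pmod 3$. They form a subdivided honeycomb. After magnification, the incidence graph can be drawn periodically in this honeycomb, with its edges as internally disjoint paths. Twisting the drawing around each variable, we arrange that the occurrence whose sign differs from the other two leaves by the back edge. Now assign menus as follows.
\begin{itemize}
\item A variable may claim its back edge, or else its front edge and both sides. The claimed edges represent its false literals.
\item A clause, or an interior vertex of a path, may claim any one of its edges in the drawing. For a side edge it uses the type ``both sides.''
\item Every other vertex claims nothing.
\end{itemize}
A side edge outside the honeycomb has an end with $l-k\equiv2\pmod3$. That end never claims its sides, so no conflict arises on such an edge.

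The interior vertices of a path can choose without conflict exactly when its two ends do not both claim it. So a truth assignment extends to a selection exactly when every clause can claim the path to a true literal. Let $e(p,\sigma)$ be a crease on a spoke of the rosette that makes a fixed copy of the variable $(p,\sigma)$ true. Proposition~\ref{prop:menu} gives (a) and (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:turing}]
Add a symbol $*$ to the alphabet of the automaton. Require each row to consist entirely of $*$ or to avoid it, and require each row avoiding $*$ to be followed by its image under the automaton. This is a subshift of finite type. For any input row there is a motion that folds the creases spelling that input, and in every such motion the folded creases of the later rows spell out the computation.

The pattern of Theorem~\ref{thm:turing} is rigidly foldable exactly when $\mathcal X\neq\emptyset$, and this is undecidable \cite{Berger}. For the last assertion, take a nonempty subshift of finite type with no computable element \cite{Myers}.
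\end{proof}

\section{Arithmetic gadgets}\label{sec:arith}

The pattern for Theorem~\ref{thm:ER} is drawn in a rectangle, which is then made square by a map $\Lambda=\operatorname{diag}(\lambda,1)$. We measure folds by \textit{weights}. A horizontal crease of weight $F$ has fold vector $F\Lambda(1,0)$ at its left end. A crease drawn in direction $(\sigma,-1)$ has \textit{slant} $\sigma$, and if its weight is $y$ then its fold vector at its upper end is $y\Lambda(\sigma,-1)$. Each weight is a fixed positive multiple of $\tan(\rho/2)$.

Except in Proposition~\ref{prop:strict}, this section concerns the second-order equations \eqref{eq:second}, in which $\Lambda$ can be ignored. The gadgets are shown in Figure~\ref{fig:gadgets}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick]
\draw (0,1) node[above] {$y$}--(0,0)--(1.1,0) node[right] {$F$};
\draw (0,0)--(-1.2,-1.2) (0,0)--(-.8,-1.2) (0,0)--(-.4,-1.2);
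\begin{scope}[xshift=4.7cm]
\draw (-1.1,0) node[left] {$F$}--(1.1,0) node[right] {$F'$} (0,1) node[above] {$y$}--(0,0);
\draw (0,0)--(-.6,-.85)--(.6,-.85)--cycle;
\foreach \t in {-.5,-.38,-.26} {\draw (-.6,-.85)--++(\t,-.35);}
\foreach \t in {-.3,.05,.4} {\draw (.6,-.85)--++(\t,-.35);}
\end{scope}
\begin{scope}[xshift=9.6cm]
\draw (-1.1,0) node[left] {$F$}--(1.1,0) node[right] {$F'$};
\draw (0,1) node[above] {$a$}--(0,-1) node[below] {$a'$};
\draw (-1,1) node[above] {$b$}--(1,-1) node[below] {$b'$};
\end{scope}
\end{tikzpicture}
\caption{A clamp, a gate with its guard, and a lattice vertex (schematic, unassigned).}
\label{fig:gadgets}
\end{figure}

Consider a vertex with horizontal weights $F$ on the left and $F'$ on the right, where a missing crease has weight zero. Suppose it has one upper crease, of slant $\sigma$ and weight $y$, and lower creases of slants $\sigma+p_1<\dots<\sigma+p_k$ and weights $w_1,\dots,w_k$. Shear so that $\sigma=0$, and compute the area in \eqref{eq:second} by trapezoids. The equations become
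\begin{equation}\label{eq:row}
\sum_i w_i=y,\qquad F'=F-\sum_i p_iw_i,\qquad \sum_{i\ge2}(p_i-p_{i-1})(w_i+\dots+w_k)^2=2Fy-p_1y^2.
\end{equation}

\subsection{Clamps}

Let $P,r>0$ and $D=r^2/P$. A \textit{clamp} for the interval $[P-r,P+r]$ has one upper crease, of slant $\sigma$, one horizontal crease, and three lower creases. If the horizontal crease is on the right, the lower slants are $\sigma-P$, $\sigma-P+D/2$ and $\sigma-P+D$. If it is on the left, they are $\sigma+P$, $\sigma+P-D/2$ and $\sigma+P-D$. Write $y$ and $F$ for the upper and horizontal weights.

\begin{proposition}\label{prop:clamp}
If $y=0$, all weights at a clamp vanish. If $y\neq0$, the solutions of \eqref{eq:second} are given by $F/y=P+r\cos\phi$ for an arbitrary angle $\phi$, with lower weights, in the order listed,
\[y\Bigl(1+\tfrac Pr(\cos\phi+\sin\phi)\Bigr),\qquad -2y\tfrac Pr\sin\phi,\qquad y\tfrac Pr(\sin\phi-\cos\phi).\]
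Relative to $y$, their signs are $(+,-,+)$ for $\frac\pi4<\phi<\frac{3\pi}4$ and $(+,-,-)$ for $0<\phi<\frac\pi4$.
\end{proposition}

\begin{proof}
By reflection we may assume that the horizontal crease is on the right. With $T=w_2+w_3$, equations \eqref{eq:row} say that $T^2+w_3^2=2y^2P^2/r^2$ and $F=Py-\frac D2(T+w_3)$. The formulas parametrize this circle.
\end{proof}

In an actual folding, the ends of the interval are slightly out of reach. This is how we will enforce strict inequalities.

\begin{proposition}\label{prop:strict}
Suppose a clamp has its horizontal crease on the left, $\sigma\ge0$ and $r\le P$. In every state with $y\ne0$,
\[(F/y-P)^2+F^2\le r^2.\]
\end{proposition}

\begin{proof}
The upper and horizontal fold vectors are $v_1=y\Lambda(-\sigma,1)$ and $v_2=F\Lambda(-1,0)$. The first and last lower creases, counterclockwise, have directions $u_1=\Lambda(\sigma+P-D,-1)$ and $u_3=\Lambda(\sigma+P,-1)$. Write
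\[(1+v_1)(1+v_2)=c+g+h\mathbf k,\qquad c=1-\sigma\lambda^2yF,\quad g=v_1+v_2,\quad h=\lambda yF,\]
and let $R$ be the corresponding rotation. If $R_1,R_2,R_3$ are the rotations at the lower creases, then $R^{-1}=R_1R_2R_3$. Hence
\[\langle Ru_1,u_3\rangle=\langle u_1,R_2u_3\rangle\ge\langle u_1,u_3\rangle,\]
because the components of $u_1$ and $u_3$ perpendicular to the axis of $R_2$ point in opposite directions. By the quaternion formula for $R$, this inequality is
\[-(g\times u_1)(g\times u_3)-h^2\langle u_1,u_3\rangle+ch\,(u_1\times u_3)\ge0.\]
Here $g\times u_1=\lambda(F-Py+Dy)$, $g\times u_3=\lambda(F-Py)$ and $u_1\times u_3=\lambda D$. Substituting gives
\[r^2y^2-(F-Py)^2\ge y^2F^2\bigl(\langle u_1,u_3\rangle+\sigma\lambda^2D\bigr).\]
The last factor is at least $1$, since $\sigma\geq0$ and $D\le P$.
\end{proof}

\subsection{Gates and guards}

A \textit{gate} is specified by rationals $(f,f',\alpha)$ with
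\begin{equation}\label{eq:admissible}
-1<\alpha\le\tfrac12,\qquad \alpha(f+f')>0.
\end{equation}
Put $s_0=1/(1-\alpha)$, $d=(f+f')/(s_0(s_0-1))>0$ and $p=2f-ds_0^2$. The gate is the vertex of \eqref{eq:row} with $k=2$, $p_1=p$ and $p_2=p+d$. For $y\neq0$, write its lower weights as $(1-s)y$ and $sy$. Then
\[ds^2=2F/y-p,\qquad F'/y=F/y-p-ds.\]
When $F/y$ is near $f$ there are two solutions, with $s$ near $\pm s_0$. We call the one near $s_0$ \textit{intended}. On it, $F'/y$ is a function of $F/y$ whose value and first two derivatives at $f$ are $f'$, $1-1/s_0=\alpha$ and $1/(ds_0^3)=\alpha(1-\alpha)/(f+f')$. Thus, for $y$ near a nonzero value,
\begin{equation}\label{eq:taylor}
F'=\alpha F+(f'-\alpha f)y+\frac{\alpha(1-\alpha)}{2(f+f')}\,\frac{(F-fy)^2}{y}+O(|F-fy|^3).
\end{equation}

Every gate comes with a \textit{guard}. Its two lower creases end at the same height, in a clamp for $[\frac34,\frac54]$ on the left and a clamp for $[-1,2]$ on the right. The two clamps share their horizontal crease.

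\begin{proposition}\label{prop:guard}
When $F/y$ is close enough to $f$, the guard excludes the unintended solution. The intended solution extends over the guard with all weights nonzero, and with signs determined by $\alpha$ and the sign of $y$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:clamp}, the guard can be solved exactly when $t(1-s)/s\in[-1,2]$ for some $t\in[\frac34,\frac54]$. At $s=-s_0$ we have $(1-s)/s=\alpha-2\le-\frac32$, so there is no such $t$. At $s=s_0$ we have $(1-s)/s=-\alpha\in[-\frac12,1)$, and we take $t=1$. Then $\cos\phi=0$ at the left clamp and $|\cos\phi|\le\frac23$ at the right one, so both can use $\frac\pi4<\phi<\frac{3\pi}4$. These conclusions persist as long as $1-s$ keeps its sign and the two values of $(1-s)/s$ change by at most $\frac1{100}$.
\end{proof}

\subsection{The driver and the lattice}

Fix integers $M>2n>0$. The rectangle is $[-\frac12,M+\frac14]\times[-n-\frac12,-\frac38]$; see Figure~\ref{fig:layout}. Any crease for which we give no second endpoint runs straight to the boundary.

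\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.45]
\draw[gray] (-.5,-3.85) rectangle (8.25,-.375);
\clip (-.5,-3.85) rectangle (8.25,-.375);
\foreach \k in {0,...,8} {
 \draw (\k-.5625,-.4375)--(\k,-.625)--(\k+.4375,-.4375);
 \draw (\k,-.625)--++(.5,.3); }
\foreach \k in {1,...,8} {
 \draw (\k-.5625,-.4375)--++(.2,.1) (\k-.5625,-.4375)--(\k+2,-3); }
\foreach \k in {0,1,2} {
 \draw (\k,-.625)--(\k,-\k-1)--(9,-\k-1);
 \foreach \t in {-3,-2.85,-2.7} {\draw (\k,-\k-1)--++(\t,-3);}
 \fill (\k,-\k-1) circle (.04); }
\foreach \k in {3,...,8} {\draw (\k,-.625)--(\k,-3.5) (\k,-3)--(\k+.5,-3.5);}
\foreach \k in {6,7,8} {\draw (\k,-3.5)--(\k,-4) (\k+.5,-3.5)--(\k+1,-4);}
\draw[very thick] (3,-3.5)--(5.5,-3.5);
\foreach \x in {3,3.5,4,4.5,5} {
 \draw (\x,-3.5)--(\x-.12,-3.73)--(\x+.12,-3.73)--cycle;
 \foreach \t in {-.07,0,.07} {\draw (\x-.12,-3.73)--++(\t,-.13) (\x+.12,-3.73)--++(\t,-.13);} }
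\foreach \t in {.3,.37,.44} {\draw (5.5,-3.5)--++(\t,-.36);}
\end{tikzpicture}
\caption{The layout for $n=3$: the driver at the top, the sources (dots), the lattice, and one accumulator (thick). The gadgets at the left and bottom are schematic.}
\label{fig:layout}
\end{figure}

The \textit{driver} is the path $Y_0X_1Y_1\cdots X_MY_M$, where $X_k=(k-\frac9{16},-\frac7{16})$ and $Y_k=(k,-\frac58)$. Each of its vertices has a left, a lower, a right and an upper crease, parallel to the following vectors.
\[
\begin{array}{c|cccc|c}
 &v_1\ (\text{left})&v_2\ (\text{lower})&v_3\ (\text{right})&v_4\ (\text{upper})&\beta\\\hline
X_k&(7/2,\,3/2)&(-1,1)&(3/2,\,-1/2)&(-4,-2)&-2/3\\
Y_k&(-3/2,\,1/2)&(0,-2)&(-7/2,\,-3/2)&(5,3)&2/5
\end{array}
\]
In each row, both $(v_1,v_2,v_3,v_4)$ and $(v_1,\beta v_2,-v_3,-\beta v_4)$ solve \eqref{eq:second}. Every solution is a multiple of one of these two \textit{modes}, because the area is a nonzero quadratic form on a two-dimensional space. The intended solution is $(v_1,v_2,v_3,v_4)$ at every vertex. It gives weight $-1$ to the lower crease of $X_k$ and weight $2$ to that of $Y_k$. We call $Y_0X_1$ the \textit{drive crease}.

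For $1\le i\le n$, row $i$ of the \textit{lattice} has vertices $(k,-i)$ for $i\le k\le M$. Each lies on a horizontal line, a vertical line, and a diagonal line of slant $1$. The upper creases of row $1$ are the lower creases of the driver. With weights named as in Figure~\ref{fig:gadgets}, equations \eqref{eq:second} become
\begin{equation}\label{eq:lattice}
b'^2=\Delta(F,a,b):=2F(a+b)+b(b+2a),\qquad a'=a+b-b',\qquad F'=F+b-b'.
\end{equation}
The intended solution is $b'=-\sqrt\Delta$. It maps $(F,a,b)=(2,2,-1)$ to itself.

Row $i$ begins at a \textit{source} at $(i-1,-i)$. This is a clamp for $[1-\eta,1+\eta]$ with a vertical upper crease, where $\eta>0$ is small. If its upper weight is $a$, its horizontal weight is $(1+x_i)a$ with $|x_i|\le\eta$. The numbers $x_i$ are our variables, and the intended lattice weights are analytic functions of $x\in\R^n$ near $0$.

The lower creases of the vertices $(k,-n)$ with $k\le M-n$ are called \textit{terminals}. At $x=0$ their weights alternate between $2$ and $-1$. For a function $y$ of $x$, let $\hat y$ denote its Taylor polynomial of degree one at $0$.

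\begin{proposition}\label{prop:span}
Let $m=2n+2$. As $y$ runs over the weights of any $m$ consecutive terminals, the functions $\hat y$ span all affine functions on $\R^n$.
\end{proposition}

\begin{proof}
Let a dot denote the derivative at $0$ in a direction $x$. Linearizing \eqref{eq:lattice} gives
\[\dot F'=2\dot F+\dot a+4\dot b,\qquad \dot a'=\dot F+2\dot a+4\dot b,\qquad \dot b'=-\dot F-\dot a-3\dot b.\]
Suppose $x\neq0$, and let $x_i$ be its first nonzero coordinate. We claim that at $(k,-i-j)$ we have $\dot a'=2^k(ck^j+\cdots)$ and $\dot b'=2^k(-ck^j+\cdots)$, where the brackets are polynomials in $k$ of degree $j$ and $c\ne0$ depends on $j$.

For $j=0$ this holds because the rows above do not vary. Suppose it holds for $j$. The next row receives $a$ from column $k$ and $b$ from column $k-1$, so there
\[\dot F(k+1)=2\dot F(k)+2^k(-ck^j+\cdots).\]
Hence $2^{-k}\dot F(k)$ is a polynomial of degree exactly $j+1$, which proves the claim for $j+1$.

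So the diagonal terminals have derivatives $2^kp(k)$, where $p$ is a polynomial of degree less than $n$ that is zero only if $x=0$. If $n+1$ consecutive ones failed to span, there would be $(t,x)\ne0$ with $2^kp(k)=t$ for $n+1$ consecutive $k$. Then $2p(k+1)-p(k)$, which has the same degree as $p$, would have $n$ roots. This gives $p=0$, $x=0$ and $t=0$, a contradiction.
\end{proof}

\subsection{Accumulators}

Take consecutive terminals with weights $y_1,\dots,y_{L+1}$. An \textit{accumulator} is a horizontal path at whose vertices these terminals end. The first $L$ vertices are gates, and the last is a clamp, its \textit{test}. Let $F_k$ be the intended weight to the right of the $k$th gate.

\begin{proposition}\label{prop:program}
There is $L=O(n^3)$ with the following property. Given any $L+1$ consecutive terminals and a rational polynomial $q$ of degree at most two with $q(0)=0$, one can compute in polynomial time $L$ gates and a rational $f^*>0$ such that
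\[F_L/y_{L+1}=f^*\bigl(1-q(x)\bigr)+O(|x|^3).\]
At $x=0$, each gate has $F/y$ equal to its parameter $f$.
\end{proposition}

\begin{proof}
We first fix the linear behavior and then tune the quadratic terms. The squares of the linear forms $\ell=x_i+x_j$, for $i\le j$, are a basis of the quadratic forms. We choose rationals $c_k$ so that $\Phi_k=\sum_{j\le k}c_j\hat y_j$ and $\varphi_k=\Phi_k(0)$ satisfy these conditions:
\begin{enumerate}
\item[(i)] $\varphi_k\ne0$ for $1\le k\le L$;
\item[(ii)] for each form $\ell$ and each sign there is a \textit{tuning index} $k$ with $\Phi_{k-2}=\Phi_{k-1}=\Phi_k=\ell\pm\hat y_k/y_k(0)$;
\item[(iii)] $\Phi_L$ is the degree-one Taylor polynomial of $(1-q)y_{L+1}$, and $\varphi_{L-1}=-\varphi_L$.
\end{enumerate}
By Proposition~\ref{prop:span}, a block of $2m$ steps can take $\Phi$ from any affine function to any other. The choices of coefficients that do so form an affine space. Each intermediate $\varphi_k$ is nonconstant on this space: one side of step $k$ contains $m$ steps of the block, and these can compensate for changing one coefficient on the other side. So we can avoid the hyperplanes $\varphi_k=0$, in polynomial time. Use one block and two steps with $c_k=0$ for each tuning index, and then one block and one more step for (iii). This gives $L=n(n+1)(2m+2)+2m+1$.

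The first gate has no left crease and has parameters $(0,c_1,\frac12\operatorname{sign}c_1)$, so $F_1=c_1y_1$. Put $G_1=1$. For $k\ge2$ put $G_k=\alpha_kG_{k-1}$, and give the $k$th gate the parameters
\[\bigl(G_{k-1}\varphi_{k-1}/y_k(0),\ G_k\varphi_k/y_k(0),\ \alpha_k\bigr).\]
The second condition in \eqref{eq:admissible} then reads $G_ky_k(0)(\varphi_{k-1}+\alpha_k\varphi_k)>0$. We choose the sign of $\alpha_k$ so that $G_k$ has the sign of $y_k(0)\varphi_{k-1}$. If $k$ is not a tuning index, we take $|\alpha_k|=\frac12\min(1,|\varphi_{k-1}/\varphi_k|)$. At a tuning index the sign rule makes $\alpha_k$ negative, because the $y_k(0)$ alternate in sign, and every $\alpha_k\in(-1,0)$ is admissible. Its value does not affect any other $\alpha_j$.

By induction, \eqref{eq:taylor} gives $\hat F_k=G_k\Phi_k$ and
\[\frac{F_L}{G_L}=\sum_{k=1}^Lc_ky_k+\sum_{k=2}^L\frac{1-\alpha_k}{2(\varphi_{k-1}+\alpha_k\varphi_k)}\Bigl(\Phi_{k-1}-\varphi_{k-1}\frac{\hat y_k}{y_k(0)}\Bigr)^2+O(|x|^3).\]
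A tuning index contributes $\pm\frac{1-\alpha_k}{2(1+\alpha_k)}\ell^2$ to the second sum, and this fraction can be any rational greater than $\frac12$. The two tuning indices of $\ell$ can therefore contribute any rational multiple of $\ell^2$, without changing any other term. So we can arrange that $F_L/G_L=(1-q)y_{L+1}+O(|x|^3)$. Finally, $f^*=G_L$ has the sign of $y_L(0)\varphi_{L-1}=-y_L(0)y_{L+1}(0)$, which is positive.

The Taylor coefficients of the $y_k$ up to degree two are found by recursion through \eqref{eq:lattice} and have polynomial bit length. The rest is linear algebra.
\end{proof}

\section{Folding polynomial inequalities}\label{sec:ineq}

\subsection{The construction}

We reduce from the following problem: given integer quadratic forms $q_1,\dots,q_J$, is there a real vector $z$ with $q_j(z)>0$ for all $j$? It is $\ER$-hard. Indeed, it is $\ER$-hard to decide whether points in the plane can realize prescribed nonzero orientations of all their triples \cite{Mnev,Shor,Matousek}, and each orientation is the sign of a quadratic form. The idea of shrinking an instance until second-order Taylor expansions decide it also appears in \cite{MS}.

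Write $x=(z,\theta,\omega)\in\R^n$, with two new real variables $\theta$ and $\omega$. Take $M=2n+(J+3)(L+1)$, which fixes the rectangle and $\Lambda$. On disjoint runs of terminals we place $J+3$ accumulators, for the polynomials
\begin{equation}\label{eq:tests}
q_j(z)-\theta\omega\quad(1\le j\le J),\qquad 2\theta^2-|x|^2,\qquad\theta,\qquad\omega-C\theta^2.
\end{equation}
The term $\theta\omega$ will absorb the cubic errors. We still have to choose $C$, the tests, $\eta$, and the heights of the gadgets.

Order the vertices as follows: the driver, then the rows from the top, then the accumulators, then the guards, each from left to right. Each vertex has three consecutive \textit{outputs}, which are creases that meet no earlier vertex. At $Y_0$ they are the three creases other than the drive crease. At the other driver vertices they are the lower, right and upper creases. At a clamp they are the lower creases. At a gate or lattice vertex they are the two lower creases and the right one.

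Fix the drive crease at its intended weight, and give the $i$th source the horizontal weight $(1+x_i)a$. By Lemma~\ref{lem:outputs} we can solve the scaled equations for the outputs of all vertices other than clamps, one vertex at a time. This gives weights $U(x,\tau)$ that are analytic near $(0,0)$ and even in $\tau$, and $U(x,0)$ is the intended solution.

We need bounds on $U$. Each step solves a polynomial system of bounded size and degree. Its coefficients and base point are rationals of polynomial bit length, so its nonzero Jacobian determinant has size at least $2^{-\poly}$. The solution is therefore holomorphic and $2^{\poly}$-Lipschitz on a complex ball of radius $2^{-\poly}$. The same is true of a composition of polynomially many such maps. By Cauchy's estimates, for each accumulator we can compute an integer $K\geq1$ of polynomial bit length such that $U$ satisfies
\begin{equation}\label{eq:error}
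\Bigl|\,1-\frac{F_L}{f^*y_{L+1}}-q(x)\Bigr|\le K(|x|^3+\tau^2)\qquad\text{for }|x|,|\tau|\le1/K.
\end{equation}
This $K$ depends neither on the other accumulators nor on any clamp. We now make the remaining choices in order.
\begin{enumerate}
\item Let $K_0$ be the largest $K$ among the first $J$ accumulators, and set $C=8K_0+1$. Then build the last three accumulators.
\item Give the test of each accumulator the interval $[f^*-2r,f^*]$, where $r=f^*/(8(K+1))$.
\item Choose $\eta=2^{-\poly}$ with $\eta\leq\frac1{100}$ and $16nK\eta\le1$ for every $K$. Take it so small that whenever $\max|x_i|\le\eta$, the weights $U(x,0)$ have the same signs as $U(0,0)$ and lie within $\frac1{100}$ of it, and Proposition~\ref{prop:guard} applies at every gate.
\item Put the guards at height $h'$ above the bottom edge and the accumulators at height $h+h'$, where $h'\ll h$ and both are $2^{-\poly}$. For small $h$, the creases below different terminals do not meet. For small $h'/h$, neither do the lower creases of the two clamps of a guard.
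\end{enumerate}
The heights do not enter the equations. The lower creases of the sources have slants in $[-1,-1+\eta^2]$, so they reach the boundary without meeting anything. We have thus built, in polynomial time, a rational crease pattern of maximum degree six on a square.

The mountain-valley assignment consists of the signs of $U(0,0)$, the signs of Proposition~\ref{prop:guard} on the guards, and, relative to the upper weight, the signs $(+,-,+)$ below each source and $(+,-,-)$ below each test.

\subsection{Correctness}

\begin{proposition}\label{prop:yes}
If the inequalities $q_j(z)>0$ have a solution, then some motion uses all creases with the assigned signs.
\end{proposition}

\begin{proof}
Scale a solution so that $|z|\le\frac12$, and put $x=(\varepsilon z,\varepsilon,(C+1)\varepsilon^2)$. As $\varepsilon\to0^+$, each polynomial in \eqref{eq:tests} tends to $0$ but exceeds a positive multiple of $\varepsilon^2$. By \eqref{eq:error} with $\tau=0$, each ratio $F_L/y_{L+1}$ tends to its $f^*$ from below. So for small $\varepsilon$ we can solve each test with $0<\phi<\frac\pi4$, each source with $\phi$ near $\frac\pi2$, and each guard by Proposition~\ref{prop:guard}.

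This extends $U(x,0)$ to a solution $u$ of \eqref{eq:second} at all vertices, in which every weight is nonzero and has its assigned sign. The Jacobian with respect to all outputs is block triangular, and it is invertible by Lemma~\ref{lem:outputs}. Hence $u$ extends to an analytic solution $u(\tau)$ of the scaled equations. The weights $\tau u(\tau)$, for small $\tau\ge0$, give the motion.
\end{proof}

\begin{proposition}\label{prop:no}
If there are non-flat states arbitrarily close to the flat state, then the inequalities $q_j(z)>0$ have a solution.
\end{proposition}

\begin{proof}
Take a sequence of such states tending to the flat state. After dividing by their norms and passing to a subsequence, their weights converge to a nonzero solution of \eqref{eq:second}.

Its weight on the drive crease is not zero. Otherwise the whole driver would vanish, since neither mode has a zero entry. Then \eqref{eq:row}, \eqref{eq:lattice} and Proposition~\ref{prop:clamp} would make every weight vanish, vertex by vertex. We may therefore write the states as $\tau_\nu u_\nu$, where $\tau_\nu\ne0$, $\tau_\nu\to0$, $u_\nu\to u$, and each $u_\nu$ has the intended weight on the drive crease.

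We claim that $u=U(x,0)$, for some $x$ with $\max|x_i|\le\eta$, on the driver, at the lattice vertices $(k,-i)$ with $k\le M-i$, and at the gates. We go along row $1$ first. If the left crease of $X_k$ has its intended weight, the modes at $X_k$ and $Y_k$ leave four possibilities at $(k,-1)$:
\[
\begin{array}{c|cccc}
(a,b)&(2,-1)&(4/5,\,-1)&(-2,\,2/3)&(-4/5,\,2/3)\\\hline
\Delta&2F-3&-(2F+3)/5&-(24F+20)/9&-(12F+28)/45
\end{array}
\]
For $k=1$, the weight $F$ is $2(1+x_1)$ if $Y_0$ is in the intended mode, and $-\frac45(1+x_1)$ if not. For $k>1$, assume inductively that the previous vertex received its intended weights. Then $F$ is within $\frac3{100}$ of $2$ if that vertex uses the intended solution, and within $\frac3{100}$ of $0$ if not. In all these cases, $\Delta\ge0$ requires $F$ near $2$ and $(a,b)=(2,-1)$. So the previous vertex (or $Y_0$), $X_k$ and $Y_k$ are all as intended. This proves the claim for the driver and row $1$.

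In each later row, a first unintended solution gives the next vertex $F$ near $0$. If that vertex has its intended upper weights, then $\Delta$ is near $-3$, which is impossible. We lose control of one more vertex at the right end of each row, as the claim allows. In particular all terminals have their intended weights. Proposition~\ref{prop:guard} then handles the gates from left to right, and the claim is proved.

Define $x^\nu$ from the ratios of weights at the sources of $u_\nu$, so that $x^\nu\to x$. By Lemma~\ref{lem:outputs} and uniqueness in the implicit function theorem, $u_\nu=U(x^\nu,\tau_\nu)$ at the vertices in the claim for all large $\nu$. Fix a large $\nu$, and from now on write $x$ and $\tau$ for $x^\nu$ and $\tau_\nu$. Then $|x|\le2n\eta$, so $K|x|\le\frac18$ for every $K$.

Consider a test, and let $f$ be the ratio of its horizontal weight to its upper weight. Proposition~\ref{prop:strict} gives $\frac34f^*\le f\le f^*$. Its actual horizontal weight $F$ therefore satisfies $|F|\ge|\tau|f^*/2$, and the same proposition gives
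\[\tfrac14\tau^2(f^*)^2\le r^2-(f-f^*+r)^2\le2r(f^*-f).\]
By the choice of $r$, this says that $1-f/f^*\ge(K+1)\tau^2$. Comparing with \eqref{eq:error}, each polynomial $q$ in \eqref{eq:tests} satisfies
\[q(x)+K|x|^3\ge\tau^2>0.\]
In particular $x\ne0$. The last three polynomials now give, in turn, $|x|\le2|\theta|$, then $\theta>0$, and then $\omega\ge(C-1)\theta^2=8K_0\theta^2$. The first $J$ give
\[q_j(z)>\theta\omega-K_0|x|^3\ge8K_0\theta^3-8K_0\theta^3=0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ER}]
Propositions~\ref{prop:yes} and~\ref{prop:no} prove hardness for all three versions at once.

For membership in $\ER$, use as coordinates the numbers $\tan(\rho/2)$ divided by the lengths of the creases. With extra variables for partial products, \eqref{eq:closure} is then a rational quadratic system of polynomial size. Let $Z$ be the set of states that are non-flat, or have all creases active, or have the prescribed signs, according to the version. By curve selection and the piecewise monotonicity of semialgebraic functions, the required motion exists exactly when $0$ is in the closure of $Z$.

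Eliminating one block of quantifiers produces polynomials of singly exponential degree and bit length \cite[Chapter 14]{BPR}. If $Z\neq\emptyset$, the infimum of the squared norm on $Z$ is a root of such a polynomial. It is therefore either $0$ or greater than $2^{-2^N}$, with $N$ polynomial in the input size. This threshold can be defined by $N$ squarings, so an existential sentence of polynomial size says that $Z$ has a point below it.
\end{proof}

\section{Conclusion}

Periodic rigid origami can carry out any computation, and finite rigid foldability is exactly as hard as solving polynomial systems over the reals. Both phenomena occur arbitrarily close to the flat state, where layer ordering and collisions play no part. Second-order analysis does not decide the finite problem either. Every pattern of Section~\ref{sec:ineq} has a nonzero solution of \eqref{eq:second}, obtained from $x=0$, whether or not it can move.

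Two questions remain. The patterns of Theorem~\ref{thm:turing} leave some creases flat in every motion, and we do not know whether the periodic problem stays undecidable when all creases must fold. The patterns of Theorem~\ref{thm:ER} have coordinates with polynomially many bits, and we do not know whether $\ER$-hardness persists for patterns drawn on a grid of polynomial size.

\end{document}
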